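\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{The Strong Atiyah Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\title{On the $L^2$-Betti number one third}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
Grigorchuk, Linnell, Schick and \.Zuk disproved the strong Atiyah conjecture
with a closed $7$-manifold whose third $L^2$-Betti number is $1/3$. We give a
short proof of their theorem that needs no spectral computation. The
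lamplighter group contains a copy of itself of index $4$, and this forces the
relevant von Neumann dimension $d$ to satisfy $d=\frac14+\frac d4$.}

\bigskip
\centerline{\large\bf Sur le nombre de Betti $L^2$ un tiers}
\bigskip

\noindent{\small{\bf R\'esum\'e.}
Nous red\'emontrons, sans calcul spectral, le th\'eor\`eme par lequel
Grigorchuk, Linnell, Schick et \.Zuk ont r\'efut\'e la conjecture d'Atiyah
forte.}

\medskip
{\large\bf Version fran\c{c}aise abr\'eg\'ee}
\medskip

D'apr\`es \cite{GLSZ}, le nombre $1/3$ est le troisi\`eme nombre de Betti $L^2$
d'une vari\'et\'e ferm\'ee de dimension $7$ dont le groupe fondamental est
m\'etab\'elien et n'a pour sous-groupes finis que des $2$-groupes ab\'eliens
\'el\'ementaires. Toute la difficult\'e est de calculer la dimension de von
Neumann $d$ du noyau d'un op\'erateur $A$ sur $H=\Z/2\wr\Z$. Une \'elimination
dans un syst\`eme de deux \'equations lin\'eaires fournit un quotient $U$ de
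$\ker A$, de dimension $d-\frac14$. Restreint \`a un sous-groupe d'indice $4$
isomorphe \`a $H$, le module $U$ redevient $\ker A$. On a donc
$4(d-\frac14)=d$, c'est-\`a-dire $d=\frac13$.

\begin{center}\rule{8cm}{0.4pt}\end{center}

The $L^2$-Betti number $b_p^{(2)}(M,g)$ of a closed connected Riemannian
manifold, defined by Atiyah \cite{Atiyah}, is the von Neumann dimension over
$\pi_1(M)$ of the space of $L^2$-harmonic $p$-forms on the universal cover.
Dodziuk \cite{Dodziuk} proved that it equals the number $b_p^{(2)}(M)$ obtained
from the $L^2$-chain complex of a triangulation. Atiyah's question about the
possible values led to the following statement.

\begin{conjecture}\label{conj}
Every $L^2$-Betti number of a closed connected manifold $M$ is an integral
linear combination of numbers $1/|F|$, with $F$ a finite subgroup of
$\pi_1(M)$.
\end{conjecture}

This holds, for instance, when $\pi_1(M)$ is elementary amenable and its finite
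subgroups have bounded order \cite{Linnell}. Grigorchuk, Linnell, Schick and
\.Zuk showed that the bound cannot be dropped. The purpose of this note is to
simplify the proof of their result.

\begin{theorem}[\cite{GLSZ}]\label{main}
The group
\[
G=\langle a,t,s\mid a^2=1,\ [t,s]=1,\ [t^{-1}at,a]=1,\
s^{-1}as=at^{-1}at\rangle
\]
is metabelian, hence elementary amenable. Its finite subgroups are elementary
abelian $2$-groups, so their orders are powers of $2$. It is the fundamental
group of a closed Riemannian $7$-manifold $(M,g)$ with
\[
b_3^{(2)}(M,g)=\frac13 .
\]
\end{theorem}

The difficulty lies in showing that the Markov operator of the lamplighter group
$H=\langle a,t\rangle$, for the generators $t$ and $at$, has a kernel of
dimension $1/3$. In \cite{GLSZ} this is quoted from Grigorchuk and \.Zuk
\cite{GZ}, who compute characteristic polynomials on the levels of a binary tree
and pass to the limit. Dicks and Schick \cite{DS} gave an elementary proof. They
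construct an infinite family of projections, prove that it is orthogonal and
complete, identify the operator on the resulting pieces with adjacency matrices
of finite paths, and sum the contributions of these paths. Finite paths also
underlie the eigenfunctions of Bartholdi and Woess \cite{BW}, the percolation
clusters of Lehner, Neuhauser and Woess \cite{LNW}, and Grabowski's treatment by
Pontryagin duality and measured groupoids \cite{Gra14}.

The proof below compares the kernel with itself instead of decomposing it. It
consists of one elimination in a pair of linear equations and one identity in
the group ring. It uses no approximation, Fourier transform, probability space,
path matrices or infinite series. In return it gives only the eigenvalue $0$,
which is all that Theorem~\ref{main} requires, whereas the papers just cited
determine the whole spectral measure.

The use of self-similarity in spectral problems on groups goes back to
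\cite{BG}, and for $H$ to \cite{GZ}; see \cite{GN} for its formulation by Schur
complements. Our elimination is in that spirit. What appears to be new is that at
the eigenvalue $0$ it can be done on $l^2(H)$ itself and returns the original
operator, so that the index formula finishes the computation. The rest is known
and is included for completeness. Lemma~\ref{group} follows Baumslag
\cite{Baumslag}, and the passage from an operator to a manifold is the standard
one, also used in \cite{GLSZ}.

\medskip
We begin with the group. Put $a_n=t^{-n}at^n$ for $n\in\Z$. The relations of $G$
give $t^{-1}a_nt=a_{n+1}$ and $s^{-1}a_ns=a_na_{n+1}$.

\begin{lemma}\label{group}
The $a_n$ form a basis of an elementary abelian $2$-group $B$, and
$H=\langle a,t\rangle$ is the lamplighter group
$B\rtimes\langle t\rangle\cong\Z/2\wr\Z$. Moreover, $G$ has an elementary
abelian normal $2$-subgroup $N$ with $G/N\cong\Z^2$.
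\end{lemma}

\begin{proof}
Suppose that $a_i$ and $a_j$ commute whenever $|i-j|\le n$, as they do for
$n=1$. Conjugating $[a_0,a_n]=1$ by $s$ gives $[a_0a_1,a_na_{n+1}]=1$. Since
$a_1$ and $a_n$ are central in $\langle a_0,a_1,a_n,a_{n+1}\rangle$, this says
$[a_0,a_{n+1}]=1$. Conjugation by powers of $t$ completes the induction, so $B$
is an elementary abelian $2$-group.

The permutations $a(z)=z+1$, $t(z)=z/x$, $s(z)=z/(1+x)$ of the field $\F_2(x)$
satisfy the relations of $G$. In this action $a_n$ is translation by $x^n$, and
$t^k$ is not a translation if $k\ne0$. Hence the $a_n$ are independent and $H$
is as described.

Since $s^{-1}Bs\subseteq B$, the union $N=\bigcup_{k\ge0}s^kBs^{-k}$ is
increasing, so it is an elementary abelian $2$-group. It is normalized by $a$,
$s$ and $t$, and therefore is the normal closure of $a$. Setting $a=1$ in the
presentation gives $G/N\cong\Z^2$.
\end{proof}

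Thus $G$ is metabelian and its finite subgroups lie in $N$. This proves the
algebraic assertions of Theorem~\ref{main}.

For a group $\Gamma$, we let $\C\Gamma$ act on $l^2(\Gamma)$ from the left. A
closed subspace $V$ invariant under right translations is a Hilbert
$\Gamma$-module, of dimension
$\dim_\Gamma V=\langle \mathrm{pr}_V\,\delta_1,\delta_1\rangle$, where
$\mathrm{pr}_V$ is the orthogonal projection onto $V$. If
$\mathrm{pr}_V\in\C\Gamma$, this is its coefficient at $1$. For submodules of
$l^2(\Gamma)^n$ one sums over the diagonal. We use two basic properties of this
dimension \cite[Theorem~1.12]{Lueck}.
\begin{itemize}
\item \emph{Additivity.} If $f\colon V\to V'$ is a bounded equivariant
surjection, then $\dim_\Gamma V=\dim_\Gamma\ker f+\dim_\Gamma V'$.
\item \emph{Index formula.} If $K\le\Gamma$ has finite index, then
$\dim_KV=[\Gamma:K]\dim_\Gamma V$.
\end{itemize}

\begin{theorem}\label{kernel}
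For $A=(1+a)t+t^{-1}(1+a)\in\Z H$, acting on $l^2(H)$, we have
$\dim_H\ker A=\frac13$.
\end{theorem}

\begin{proof}
The elements $e_n=\frac12(1+a_n)$ are commuting projections, and
$te_n=e_{n-1}t$. Hence
\[
\tfrac12A=te_1+t^{-1}e_0=e_0t+e_1t^{-1}.
\]
Let $d=\dim_H\ker A$. We compute in two ways the dimension of the Hilbert
$H$-module
\[
U=\{\eta\in e_0e_1\,l^2(H)\ :\ (e_1t+e_0t^{-1})\eta=0\}.
\]

\emph{First, $\dim_HU=d-\frac14$.} For $\xi,\eta\in l^2(H)$ consider the system
\begin{equation}\label{system}
e_1\xi=t^{-1}\eta,\qquad e_0\xi=-t\eta .
\end{equation}
Given $\xi$, it can be solved for $\eta$ exactly when $A\xi=0$, and then
$\eta=te_1\xi$. Given $\eta$, it can be solved for $\xi$ exactly when
$\eta\in U$. Indeed, equations $e_1\xi=u$, $e_0\xi=v$ have a solution if and only
if
\[
e_1u=u,\qquad e_0v=v,\qquad e_0u=e_1v,
\]
in which case $\xi=u+v-e_0u$ is one. For $u=t^{-1}\eta$ and $v=-t\eta$ these
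conditions read $e_0\eta=\eta$, $e_1\eta=\eta$ and $(e_1t+e_0t^{-1})\eta=0$.

So $te_1$ maps $\ker A$ onto $U$. Putting $\eta=0$ in \eqref{system} shows that
the kernel of this map is the image of the projection
$(1-e_0)(1-e_1)=\frac14(1-a_0)(1-a_1)$, which has dimension $\frac14$. Now apply
additivity.

\smallskip
\emph{Second, $\dim_HU=\frac d4$.} Define $\beta\colon H\to H$ by $\beta(t)=t$
and $\beta(a_n)=a_{n-1}a_{n+1}$. If we identify $B$ with $\F_2[x,x^{-1}]$ by
$a_n\mapsto x^n$, then $\beta$ acts on $B$ as multiplication by $x^{-1}(1+x^2)$.
This is injective, and the cosets of its image are represented by $0,1,x,1+x$.
Hence $\beta$ is an isomorphism onto a subgroup $K$ with
\[
H=K\sqcup a_0K\sqcup a_1K\sqcup a_0a_1K .
\]
A vector fixed by $a_0$ and $a_1$ can therefore be prescribed freely on $K$ and
is then determined. In other words, $\zeta\mapsto e_0e_1\zeta$ is a
$K$-isomorphism $l^2(K)\to e_0e_1\,l^2(H)$. Since $e_0e_1$ absorbs the factors
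$a_0$ and $a_1$,
\begin{align*}
(e_1t+e_0t^{-1})\,e_0e_1
&=e_0e_1\,(e_{-1}t+e_2t^{-1})\\
&=e_0e_1\Bigl(\frac{1+a_{-1}a_1}{2}\,t+\frac{1+a_0a_2}{2}\,t^{-1}\Bigr)
=\tfrac12\,e_0e_1\,\beta(A).
\end{align*}
As $\beta(A)$ preserves $l^2(K)$, our isomorphism carries the kernel of
$\beta(A)$ on $l^2(K)$ onto $U$. That kernel has $K$-dimension $d$, because
$\beta\colon H\to K$ is an isomorphism of groups. By the index formula,
$4\dim_HU=\dim_KU=d$.

\smallskip
Thus $d-\frac14=\frac d4$, and $d=\frac13$.
\end{proof}

\begin{corollary}\label{induced}
The kernel of $A$ on $l^2(G)$ has $G$-dimension $\frac13$.
\end{corollary}

\begin{proof}
The operator $A$ preserves $l^2(H)$ and its orthogonal complement in $l^2(G)$.
So the projection of $\delta_1$ onto $\ker A$ is the same vector whether it is
computed in $l^2(H)$ or in $l^2(G)$.
\end{proof}

It remains to realize this dimension geometrically.

\begin{proposition}\label{complex}
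Some finite connected CW-complex $X$ of dimension $3$ satisfies
$\pi_1(X)\cong G$ and $b_3^{(2)}(X)=\frac13$.
\end{proposition}

\begin{proof}
Let $P$ be the presentation complex of $G$. Regard the cellular chains of the
universal cover of $P\vee S^2$ as right $\Z G$-modules, and let $\sigma$ be a
lift of the $2$-cell of $S^2$. By the Hurewicz theorem, the cycle $\sigma A$ is
represented by a map from $S^2$ to this cover. Attach a $3$-cell to $P\vee S^2$
along the projection of that map, and call the result $X$. Then
$\pi_1(X)\cong G$, and the new cell has a lift $\tau$ with
$\partial\tau=\sigma A$. The top differential of
$C_*(\widetilde X)\otimes_{\Z G}l^2(G)$ is therefore
$\tau\otimes\xi\mapsto\sigma\otimes A\xi$. Its kernel is the third
$L^2$-homology of $X$, and has dimension $\frac13$ by Corollary~\ref{induced}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
The complex $X$ has the homotopy type of a finite simplicial complex $Y$ of
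dimension $3$ \cite[Theorem~2C.5]{Hatcher}. Placing its vertices in general
position embeds $Y$ in $\R^8$. Let $W$ be a smooth regular neighbourhood of $Y$
\cite{Hirsch}. This is a compact smooth $8$-manifold containing $Y$ in its
interior, such that the inclusions $Y\to W$ and $\partial W\to W\setminus Y$ are
homotopy equivalences. Put $M=\partial W$, a closed smooth $7$-manifold.

For $j\le4$ we have $j+3<8$, so general position \cite[Chapter~5]{RS} pushes any
map $(D^j,S^{j-1})\to(W,W\setminus Y)$ off $Y$, relative to $S^{j-1}$. Hence
$M\to W\simeq X$ is $4$-connected. In particular $M$ is connected and
$\pi_1(M)\cong G$. A $4$-connected map of finite connected CW-complexes preserves
the $L^2$-Betti numbers in degrees less than $4$
\cite[Theorem~1.35(1)]{Lueck}. By Dodziuk's theorem, every Riemannian metric $g$
on $M$ satisfies
\[
b_3^{(2)}(M,g)=b_3^{(2)}(M)=b_3^{(2)}(X)=\frac13 .\qedhere
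\]
\end{proof}

\begin{remark}
The proof of Theorem~\ref{kernel} also applies to $e_0t+t^{-1}e_0$ over
$\Z/m\wr\Z$ for any $m\ge2$, with $e_n$ the average over $\langle a_n\rangle$.
The image of $\beta$ now has index $m^2$, with transversal
$\langle a_0,a_1\rangle$. The equation becomes $d=(1-\frac1m)^2+d/m^2$, so
$d=\frac{m-1}{m+1}$, in agreement with \cite[Theorem~1.1]{DS}. Solving the
equation by iteration produces the geometric series that is summed there.
\end{remark}

We end with a question about the reach of the method. Irrational $L^2$-Betti
numbers are now known to exist \cite{Austin,Gra14,PSZ}, and irrational kernel
dimensions occur already for matrices over $\Z H$ \cite{Gra16}. So a rational
linear equation cannot determine the dimension in every case.
\begin{itemize}
\item For which matrices over $\Q H$ does repeated restriction to finite-index
copies of $H$ produce only finitely many cokernels, up to isomorphism and
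projective summands?
\end{itemize}

\end{document}
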